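\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\JH}{J_{\mathsf H}}
\newcommand{\JL}{J_{\mathsf L}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\cG}{\mathcal G}

\title{A Short Proof for $(1,\eps)$-Restricted Assignment\\ Makespan Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1,\eps)$-restricted assignment problem, jobs of sizes $1$ and $\eps$ must be placed on eligible machines so that the largest load is as small as possible. Chakrabarty, Khanna, and Li showed that this problem has a polynomial time $(2-\delta^*)$-approximation for an absolute constant $\delta^*>0$. Their proof applies the constructive Lov\'asz Local Lemma in three different ways. Later proofs, which reach better ratios, rest on elaborate local search algorithms.

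We give a short and elementary proof of their theorem. The algorithm is deterministic and rounds a linear program of polynomial size. Its main step colors the machines greedily with four colors and applies Beck--Fiala rounding once to each color class.
\end{abstract}

\section{Introduction}

An instance of the \emph{restricted assignment} problem consists of a set $M$ of machines and a set $J$ of jobs. Job $j$ has a size $p_j$ and a nonempty set $M_j\subseteq M$ of eligible machines. A schedule sends each job to an eligible machine, and its \emph{makespan} is the largest total size that any machine receives. Lenstra, Shmoys, and Tardos~\cite{LST90} showed how to come within a factor $2$ of the minimum makespan $\OPT$. Svensson~\cite{Sve12} showed that the value $\OPT$ can be estimated to a better factor, but his argument is not known to produce a schedule in polynomial time.

The \emph{$(1,\eps)$-restricted assignment} problem is the case of two sizes: \emph{heavy} jobs have size $1$, and \emph{light} jobs have size $\eps$, which is part of the input. Bipartite matching gives the factor $2-\eps$, so the task is to beat $2$ by a margin that does not vanish with $\eps$. Chakrabarty, Khanna, and Li~\cite{CKL15} were the first to do so. We give a simpler proof of their theorem, with an algorithm that needs no randomness.

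\begin{theorem}[Main Result]\label{thm:main}
Let $\delta^*=10^{-9}/2$. A deterministic polynomial time algorithm finds, for every $\eps>0$ and every $(1,\eps)$-restricted assignment instance, a schedule of makespan at most $(2-\delta^*)\OPT$.
\end{theorem}

Apart from linear programming and bipartite matching, the proof uses two textbook facts: the rounding theorems of Lenstra, Shmoys, and Tardos and of Beck and Fiala~\cite{BF81}. Both are stated in Appendix~\ref{app:tools}. We have not tried to optimize $\delta^*$.

\subsection{Our Techniques}

Suppose that $\OPT=1$ and that $\eps$ is negligible, so light jobs may be split. We must choose machines for the heavy jobs so that each chosen machine can be left with a light load of $1-\Omega(1)$. From an LP solution we extract two objects. One is a family of disjoint \emph{groups} of machines, such that any choice of one machine per group accommodates the heavy jobs. The other is a weighted digraph that records how much light load one machine can hand to another. A group containing a machine with spare room causes no trouble. From each of the other groups we want to choose a machine so that
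\begin{itemize}
\item every chosen machine has weight $\Omega(1)$ on arcs to unchosen machines, and
\item every machine has weight $O(1)$ on arcs from chosen machines.
\end{itemize}
Moving a tiny multiple of these weights off the chosen machines then completes the schedule.

The second requirement is linear in the indicator vector of the choice and has bounded column sums, which is the setting of Beck--Fiala rounding. The first is quadratic, since it involves both ends of an arc. Our main observation is that a \emph{majority coloring} removes this obstacle. Kreutzer, Oum, Seymour, van der Zypen, and Wood~\cite{KOSZW17} showed that two greedy passes color any digraph with four colors so that each vertex sends at least half of its arcs to other colors, and their argument also works with weights. Once the arcs inside color classes are discarded, the first requirement is affine in the variables of any single class. We can therefore round the classes one after another.

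This step replaces both the iterated coarsening and the final randomized rounding of~\cite{CKL15} (Sections~5 and~6 and Appendix~D there). In addition, a closed formula for the digraph replaces the reduction to light jobs with two eligible machines. We keep the outer frame of~\cite{CKL15}: the two easy cases, the idea behind the LP, the groups, the view of light jobs as load that can move between pairs of machines, and the separate treatment of machines with slack. Everything we need from that paper is proved again here.

\subsection{Relevant Related Work}

We know of three earlier proofs that the $(1,\eps)$ case has a polynomial time approximation with a constant ratio below $2$. The original one~\cite{CKL15} builds on Feige's work on max-min allocation~\cite{Fei08} and needs the algorithmic Local Lemma for exponentially many events~\cite{MT10,HSS11}. Annamalai~\cite{Ann19} obtained the ratio $17/9+\zeta$, for any fixed $\zeta>0$, by a layered local search on two kinds of flow networks, analyzed through the dual of the configuration LP. Bamas, Lindermayr, Megow, Rohwedder, and Schl\"oter~\cite{BLMRS24} obtained $1.75+\zeta$. They reduce to a polymatroid version of max-min allocation, which they solve by extending the local search of Davies, Rothvoss, and Zhang~\cite{DRZ20} with a new certificate of infeasibility. The last two ratios are far better than ours. What we gain is a proof with no concentration bounds, no dependency analysis, and no search procedure whose progress and running time have to be controlled.

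Jansen, Land, and Maack~\cite{JLM16} bounded the integrality gap of the configuration LP by $5/3$ for two sizes. For arbitrary sizes, Jansen and Rohwedder~\cite{JR20} achieved the ratio $11/6+\zeta$ in quasi-polynomial time.

\section{Linear Programming Relaxation}

Fix $\delta=10^{-9}$. We scale the instance so that the largest job has size $1$. Thus $\OPT\ge1$, and we may assume $\eps\le1$. Let $\JH$ and $\JL$ be the sets of heavy and light jobs. The letters $h,i,k$ denote machines, $a^+$ means $\max\{a,0\}$, and inequalities between matrices are entrywise. All algorithms below are deterministic.

A \emph{fractional assignment} of a set of jobs is a vector $x\ge0$ such that each job $j$ of the set has $\sum_i x_{i,j}=1$ and $x_{i,j}=0$ for $i\notin M_j$. The relaxation $\LP(\delta)$ asks for a fractional assignment $x$ of $J$ whose heavy and light loads
\[
z_i=\sum_{j\in\JH}x_{i,j},\qquad \ell_i=\eps\sum_{j\in\JL}x_{i,j}
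\]
satisfy, for every machine $i$,
\begin{align}
z_i&\le1,\label{eq:one}\\
z_i+\ell_i&\le1+\delta,\label{eq:load}\\
\eps\sum_{j\in\JL}(x_{i,j}+z_i-1)^+&\le\delta z_i.\label{eq:overlap}
\end{align}
With an auxiliary variable for each positive part, this is a linear program of polynomial size. Constraint~\eqref{eq:overlap} relaxes the inequality $x_{i,j}+z_i\le1$ that underlies the LP of~\cite{CKL15}.

Every schedule of makespan at most $1+\delta$ is feasible. Indeed, it satisfies~\eqref{eq:load} and has $z_i\in\{0,1\}$. If $z_i=0$, both sides of~\eqref{eq:overlap} vanish. If $z_i=1$, then~\eqref{eq:overlap} reads $\ell_i\le\delta$, which is~\eqref{eq:load}.

\begin{theorem}\label{thm:round}
A feasible solution of $\LP(\delta)$ can be rounded in polynomial time to a schedule of makespan at most $2-3\delta+\eps$.
\end{theorem}

We first derive the main result from this theorem.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
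Compute a fractional assignment of minimum makespan and round it by Theorem~\ref{thm:lst}. The resulting makespan is at most $\OPT+1$, which is at most $(2-\delta/2)\OPT$ if $\OPT>1+\delta$. We also attempt one of the two constructions below, and return the best schedule found. It suffices to show that the attempt gives makespan at most $2-\delta$ whenever $\OPT\le1+\delta$.

If $\eps<2\delta$, solve $\LP(\delta)$ and apply Theorem~\ref{thm:round}.

If $\eps\ge2\delta$, use bipartite matching, as in~\cite{KM13,CKL15}. Give each machine $N=\lfloor(1+\delta)/\eps\rfloor$ slots, of which only the first may hold a heavy job. An optimal schedule shows that the jobs can be matched to slots of eligible machines. Any such matching has makespan at most $1+(N-1)\eps\le2+\delta-\eps\le2-\delta$.
\end{proof}

From now on $x$ is a fixed feasible solution of $\LP(\delta)$, with loads $z$ and $\ell$. We write $z(S)=\sum_{i\in S}z_i$.

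\section{Transfer Matrices and Roomy Machines}

We will describe the freedom to move light load by a matrix $w$. Its entry $w_{k,h}$ measures the load that machine $k$ can hand to machine $h$.

\begin{definition}
A {\bf transfer matrix} is a nonnegative $M\times M$ matrix $w$ with zero diagonal. The {\bf outflow} and the {\bf inflow} of machine $i$ are
\[
\Out_i=\sum_h w_{i,h},\qquad \In_i=\sum_k z_k w_{k,i}.
\]
\end{definition}

The inflow weights each sender $k$ by $z_k$ because $k$ has to give up load only if it gets a heavy job.

\begin{definition}
Given a fractional assignment of the light jobs, a machine is {\bf roomy} if its light load is at most $1-10^{-4}$, and {\bf full} otherwise.
\end{definition}

\subsection{Roadmap of the Proof}

Theorem~\ref{thm:round} follows from three lemmas. The first two, proved in \S\ref{sec:reduction}, deal with the heavy and the light jobs.

\begin{lemma}\label{lem:heavy}
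In polynomial time one can find disjoint subsets of $\{i:z_i>0\}$, called {\bf groups}, such that every group $G$ has $z(G)\ge1/2$ and the following holds. For any set of machines that meets every group, the heavy jobs can be matched to distinct eligible machines of that set.
\end{lemma}

\begin{lemma}\label{lem:light}
In polynomial time one can find a fractional assignment $\bar x$ of the light jobs and a transfer matrix $w$ with these properties.
\begin{enumerate}
\item[(a)] Every machine $i$ has light load at most $1+\delta$ under $\bar x$, and $\In_i\le2$.
\item[(b)] If $i$ is full under $\bar x$ and $z_i>0$, then $\Out_i\ge1/2$ and $z_i+\In_i\le1/2000$.
\item[(c)] Given a matrix $v$ with $0\le v\le w/2$, one can turn $\bar x$ in polynomial time into another fractional assignment by moving load $v_{k,h}$ from $k$ to $h$, for all pairs $(k,h)$ at once.
\end{enumerate}
\end{lemma}

The third lemma, proved in \S\ref{sec:select}, is the main step. It makes no reference to jobs.

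\begin{lemma}\label{lem:select}
Let $w$ be a transfer matrix with $\In_i\le2$ for all $i\in M$. Let $\cG$ be a family of disjoint sets of machines with union $U$, such that $z(G)\ge1/2$ for all $G\in\cG$. Suppose that $\Out_i\ge1/2$ and $z_i+\In_i\le1/2000$ for all $i\in U$. Then in polynomial time one can find a set $X\subseteq U$ meeting every $G\in\cG$, and a matrix $u$ with $0\le u\le4w$, such that
\[
\sum_{h\in M\setminus X}u_{k,h}\ge\frac12\quad\text{for all }k\in X,
\qquad\qquad
\sum_{k\in X}u_{k,h}\le2000\quad\text{for all }h\in M.
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:round}]
Take the groups from Lemma~\ref{lem:heavy}, and $\bar x$ and $w$ from Lemma~\ref{lem:light}. Let $R$ be the set of machines that are roomy under $\bar x$, and let $\cG$ consist of the groups disjoint from $R$. By (a) and (b), Lemma~\ref{lem:select} applies and gives $X$ and $u$. The set $X\cup R$ meets every group, so we can match the heavy jobs into it.

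Starting from $\bar x$, move light load $8\delta u_{k,h}$ from each $k\in X$ to each $h\notin X$. Property (c) allows this, since $8\delta u\le32\delta w\le w/2$. No machine receives more than $16000\delta$. There are three kinds of machines.
\begin{itemize}
\item A machine of $X$ receives nothing and gives up at least $4\delta$, so its light load is at most $1-3\delta$.
\item A machine of $R$ has light load at most $1-10^{-4}+16000\delta\le1-3\delta$.
\item Any other machine has no heavy job and has light load at most $1+16001\delta$.
\end{itemize}
Hence every total load is at most $2-3\delta$. Rounding the light jobs by Theorem~\ref{thm:lst} adds at most $\eps$ to each load.
\end{proof}

\section{Reduction to Groups and a Transfer Matrix}\label{sec:reduction}

\subsection{Grouping for the Heavy Jobs}

The grouping technique goes back to Bansal and Sviridenko~\cite{BS06}. We follow the version in~\cite[\S4.1]{CKL15}.

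\begin{proof}[\bf Proof of Lemma~\ref{lem:heavy}]
Consider the bipartite graph between the heavy jobs and the machines with $z_i>0$, with an edge of weight $x_{i,j}$ whenever $x_{i,j}>0$. While there is a cycle, raise and lower its weights alternately by a common amount until an edge disappears. This preserves the total weight at every vertex, so we may assume that the graph is a forest. Root each tree at a job, and delete every edge of weight at most $1/2$ that joins a job to its parent.

Consider one of the resulting trees, and let $s$ be its number of jobs. Its root is a job. Every other job is joined to its parent by an edge of weight more than $1/2$, so by~\eqref{eq:one} no machine has two children. Thus exactly $s-1$ machines have a child. Each of them has $z_i>1/2$, and we make it a group by itself. The childless machines of the tree form one more group $G$. The jobs of the tree have lost weight at most $1/2$, all of it at the root, so $z(G)\ge(s-1/2)-(s-1)=1/2$ by~\eqref{eq:one}.

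A set that meets all these groups contains some $i\in G$ and every machine of the tree that has a child. Send each job on the path from the root to $i$ to the next machine on that path, and each other job to its parent. No machine is used twice, since each machine has at most one child and a machine on the path has no child off the path.
\end{proof}

\subsection{Transfers for the Light Jobs}

Machine $k$ offers its share of a light job to the other machines in proportion to their own shares. We then run these transfers a little way \emph{backwards}, which creates room on every machine of large inflow.

\begin{proof}[\bf Proof of Lemma~\ref{lem:light}]
For a light job $j$ and machines $k\ne h$ with $z_k>0$, let
\[
f^j_{k,h}=\frac{x_{k,j}\,x_{h,j}}{\max\{z_k,\;1-x_{k,j}\}}.
\]
Let $f^j_{k,h}=0$ if $k=h$ or $z_k=0$, and put $w_{k,h}=\eps\sum_{j\in\JL}f^j_{k,h}$. Since $\sum_{h\ne i}x_{h,j}=1-x_{i,j}$, the two terms of the maximum give
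\begin{equation}\label{eq:f}
\sum_h f^j_{i,h}\le x_{i,j}
\qquad\text{and}\qquad
\sum_k z_kf^j_{k,i}\le\sum_k x_{k,j}\,x_{i,j}=x_{i,j}.
\end{equation}
Hence $\Out_i$ and $\In_i$ are both at most $\ell_i\le2$. When $z_i>0$, the first sum is exactly $x_{i,j}-x_{i,j}(x_{i,j}+z_i-1)^+/z_i$. As $x_{i,j}\le1$, Constraint~\eqref{eq:overlap} gives
\begin{equation}\label{eq:out}
\Out_i\ge\ell_i-\delta\qquad\text{whenever }z_i>0.
\end{equation}

Now define
\[
\bar x_{i,j}=x_{i,j}+\frac13\Big(\sum_h z_if^j_{i,h}-\sum_k z_kf^j_{k,i}\Big).
\]
For each $j$, the corrections sum to zero over $i$ and vanish where $x_{i,j}=0$. By~\eqref{eq:f} we have $\bar x_{i,j}\ge\frac23x_{i,j}$. So $\bar x$ is a fractional assignment of the light jobs. Since $\Out_i\le2$, its load on machine $i$ is
\begin{equation}\label{eq:base}
\bar\ell_i=\ell_i+\frac{z_i\,\Out_i-\In_i}{3}
\;\le\;\ell_i+z_i-\frac{z_i+\In_i}{3}
\;\le\;1+\delta-\frac{z_i+\In_i}{3},
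\end{equation}
where the last step is~\eqref{eq:load}. This proves (a).

If $i$ is full, then~\eqref{eq:base} gives $z_i+\In_i\le3(10^{-4}+\delta)\le1/2000$. If also $z_i>0$, then~\eqref{eq:out} and~\eqref{eq:base} give $\Out_i\ge\ell_i-\delta\ge\bar\ell_i-z_i-\delta\ge1/2$. This proves (b).

For (c), take each pair with $w_{k,h}>0$ and move the amount $(v_{k,h}/w_{k,h})f^j_{k,h}$ of every light job $j$ from $k$ to $h$. The load moved is $v_{k,h}$, and $h\in M_j$ whenever $f^j_{k,h}>0$. By~\eqref{eq:f}, machine $k$ gives up at most $x_{k,j}/2\le\bar x_{k,j}$ of job $j$ in total, so all shares stay nonnegative.
\end{proof}

\section{Selecting the Machines in Four Rounds}\label{sec:select}

\begin{proof}[\bf Proof of Lemma~\ref{lem:select}]
We color the machines, express the two requirements as functions of a fractional choice, and round that choice one color at a time.

\medskip\noindent{\bf The coloring.}
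We use the argument of~\cite{KOSZW17}, with weights. Order the machines. Going upwards, give each machine $k$ a first bit so that at least half of the weight $\sum_{h<k}w_{k,h}$ goes to machines with the opposite first bit. Going downwards, give each $k$ a second bit that does the same for $\sum_{h>k}w_{k,h}$. The two bits define four colors, and at least half of $\Out_k$ goes to machines whose color differs from that of $k$.

For $k\in U$, obtain row $k$ of $u$ from row $k$ of $w$ by zeroing the entries at machines of the same color as $k$ and scaling the rest to sum to $1$. The sum before scaling is at least $1/4$. Let all other rows of $u$ be zero. Then $0\le u\le4w$.

\medskip\noindent{\bf The fractional choice.}
For $y\in[0,1]^U$, define the \emph{congestion} of $h\in M$ and the \emph{gain} of $G\in\cG$ by
\[
c_h(y)=\sum_{k\in U}y_ku_{k,h},
\qquad\qquad
g_G(y)=\sum_{k\in G}y_k\Big(\frac12-\sum_{h\in U}u_{k,h}y_h\Big).
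\]
Start with $y_k=200z_k\le1/10$ for $k\in U$. Then
\[
g_G(y)\ge200\,z(G)\Big(\frac12-\frac1{10}\Big)\ge40
\qquad\text{and}\qquad
c_h(y)\le800\,\In_h.
\]
In particular, $c_h(y)\le1600$ for all $h\in M$, and $c_h(y)\le1/2$ for all $h\in U$.

\medskip\noindent{\bf The rounding.}
In round $r=1,2,3,4$ we make the variables of color $r$ integral, holding the others fixed. Since $u_{k,h}=0$ when $k$ and $h$ have the same color, all congestions and gains are affine functions of the variables being rounded. Let $y_i$ be one of these variables. Its coefficients in the congestions are the numbers $u_{i,h}$, which sum to $1$. Its coefficient in $g_G$ is
\[
\mathbf 1_{i\in G}\Big(\frac12-\sum_{h\in U}u_{i,h}y_h\Big)-\sum_{k\in G}y_ku_{k,i}.
\]
The expression in parentheses lies in $[-1/2,1/2]$, and the sets $G$ are disjoint. So the absolute values of all the coefficients of $y_i$ sum to at most $c_i(y)+3/2$.

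We claim that $c_i(y)+3/2\le2^r$ for every $i\in U$ at the start of round $r$. This holds for $r=1$. Given the claim for $r$, Beck--Fiala rounding (Theorem~\ref{thm:bf}) makes the variables of color $r$ integral while changing each congestion and each gain by at most $2^r$. This in turn gives the claim for $r+1$. Over the four rounds, every congestion and every gain therefore changes by at most $2+4+8+16=30$.

At the end, $y$ is the indicator vector of a set $Y\subseteq U$, every congestion is at most $1630$, and every gain is at least $10$. Since $g_G(y)>0$, each $G\in\cG$ contains a machine $k\in Y$ with $\sum_{h\in Y}u_{k,h}<1/2$. Let $X$ consist of one such machine from each $G$. As $X\subseteq Y$, for all $k\in X$ and $i\in M$ we have
\[
\sum_{h\in M\setminus X}u_{k,h}\ge1-\sum_{h\in Y}u_{k,h}>\frac12
\qquad\text{and}\qquad
\sum_{h\in X}u_{h,i}\le c_i(y)\le2000.
\]
The construction consists of two greedy passes and four calls to Theorem~\ref{thm:bf}, so it takes polynomial time.
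\end{proof}

\appendix
\section{Two Standard Tools}\label{app:tools}

\begin{theorem}[Lenstra, Shmoys, and Tardos~\cite{LST90}]\label{thm:lst}
A fractional assignment of jobs of size at most $p$ can be turned in polynomial time into an integral assignment of the same jobs to eligible machines, in which the load of each machine grows by at most $p$.
\end{theorem}

The next theorem is often stated only for set systems, so we recall the usual proof in the form we need; see also~\cite{KLRTVV87}.

\begin{theorem}[Beck and Fiala~\cite{BF81}]\label{thm:bf}
Let $t>0$, and let $A$ be a rational matrix with $n$ columns, each of $\ell_1$-norm at most $t$. Given a rational $y\in[0,1]^n$, one can find in polynomial time a vector $y'\in\{0,1\}^n$ with $\|Ay'-Ay\|_\infty\le t$.
\end{theorem}

\begin{proof}
Call a coordinate \emph{floating} if its current value lies in $(0,1)$. Call a row \emph{active} if the absolute values of its entries in the floating columns sum to more than $t$. As long as some coordinate floats, the bound on the columns implies that there are fewer active rows than floating coordinates. Gaussian elimination then gives a nonzero vector that is supported on the floating coordinates and orthogonal to all active rows. Move along it until a floating coordinate reaches $0$ or $1$, and repeat. This ends after at most $n$ steps.

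The value of a row does not change while the row is active. From the first moment at which it is inactive, only the coordinates floating at that moment can change, each by less than $1$ overall. So its value changes by at most $t$.
\end{proof}

\end{document}
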